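\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title{On the Open Gaps of the Real Lam\'e Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the $n$th spectral gap of the Lam\'e operator
\begin{gather*}
L_m=-\frac{{\rm d}^2}{{\rm d}x^2}+m(m+1)k^2\sn^2(x,k),\qquad m\in\mathbb N,\quad 0<k<1,
\end{gather*}
is open if and only if $n\le m$. Each implication follows by counting the zeros of one eigenfunction in one period rectangle. The proof needs no Lam\'e polynomials, tridiagonal matrices or deformation of the modulus, and it yields the Ince--Erd\'elyi theorem on the number of gaps instead of assuming it. The same two counts locate the open gaps of the associated Lam\'e operator.
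\end{abstract}

\section{Introduction}

The Lam\'e equation
\begin{gather*}
-\frac{{\rm d}^2\psi}{{\rm d}z^2}+m(m+1)\wp(z)\psi=\lambda\psi,\qquad m\in\mathbb N,
\end{gather*}
can be read in two ways. In the complex domain it is an equation on a torus with one singular point, where the exponents are $-m$ and $m+1$. If the period lattice is rectangular, with imaginary half-period $\omega_3$, then on the line $\omega_3+\mathbb R$ it is also a Hill equation with a smooth real potential. As such it has a sequence of spectral gaps, numbered $n=1,2,\dots$ from the left, each of which is either open or closed (collapsed to a point).

By the work of Ince \cite{Ince} and Erd\'elyi \cite{Erd}, exactly $m$ of the gaps are open. Haese-Hill, Halln\"as and Veselov \cite[Theorem~2.1]{HHV} proved that these are the gaps $n=1,\dots,m$. Their proof starts from the Ince--Erd\'elyi theorem and uses the coexistence theory of Ince's equation \cite[Chapter~7]{MW} to describe the gap edges by four tridiagonal determinants. The edges are then located at modulus $k=0$ and followed as $k$ varies.

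Other treatments are of a similar kind. Chen, Fu and Lin \cite{CFL} extended the theorem to Darboux--Treibich--Verdier potentials by means of the spectral polynomial and its trigonometric limit. Volkmer \cite[Section~5]{V18} compared the Floquet and Lam\'e--Wangerin eigenvalues using infinite Jacobi matrices and continuation to $k=0$. Stated as a criterion for the eigenvalues of even and odd Lam\'e functions to coincide, the result is also recorded in \cite[Section~29.3(ii)]{DLMF}; see \cite{V03} for the general Ince equation.

In Section~\ref{Sec:lame} we compare the number $n$ of a gap directly with the two exponents. By the oscillation theorem, a real eigenfunction at an edge of the $n$th gap has $n$ zeros per real period.
\begin{itemize}
\item If the gap is open, the eigenfunction has as many zeros as poles in a period rectangle, and it has at most $m$ poles. Hence $n\le m$.
\item If the gap is closed, some eigenfunction has a zero of order $m+1$ inside the rectangle, while it winds at most $n$ times along the boundary. Hence $n\ge m+1$.
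\end{itemize}
Besides the oscillation theorem, only the Frobenius method and the argument principle are used. In Section~\ref{Sec:assoc}, which is not needed for the main theorem, we apply the same argument to a potential with two poles.

The first count is classical in substance. Translation by the second period is the device of Hermite and Picard, on which Gesztesy and Weikard \cite{GW} based their theory of elliptic finite-gap potentials, and the count amounts to the fact that a Lam\'e polynomial of degree $m$ has $m$ zeros in a period rectangle. To finish along classical lines, one would construct the $2m+1$ Lam\'e polynomials and prove that their eigenvalues are distinct \cite[Chapter~XXIII]{WW}. The second count replaces all of this, and we are not aware of its earlier use for this purpose. It has close relatives, however. The eigenfunction involved is a Lam\'e--Wangerin function, and the zeros of such functions were counted by Volkmer~\cite{V18}. The division of the eigenfunctions into doubly periodic ones and ones regular at the pole appears in Takemura \cite[Proposition~2.1]{Tak}. The idea of relating real zeros to local exponents through complex function theory goes back to Klein's work on the hypergeometric equation~\cite{Klein}.

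\section{Open and closed gaps of the Lam\'e operator}\label{Sec:lame}

Up to a rescaling and an additive constant, the Lam\'e operator on the line $\omega_3+\mathbb R$ is
\begin{gather}\label{op}
L_m=-\frac{{\rm d}^2}{{\rm d}x^2}+q(x),\qquad q(x)=m(m+1)k^2\sn^2(x,k),
\end{gather}
with $0<k<1$. The potential is real and regular on $\mathbb R$. It is an elliptic function with periods $2K$ and $2iK'$, where $K,K'>0$, and its only pole modulo periods is $p=iK'$. Moreover,
\begin{gather}\label{pole}
q(p+t)=\frac{m(m+1)}{\sn^2 t}=\frac{m(m+1)}{t^2}+\big(\text{a power series in }t^2\big),
\end{gather}
see \cite[Chapter~XXII]{WW}. No other property of $\sn$ will be used in the proof.

\begin{Theorem}\label{main}
For every $m\in\mathbb N$ and $0<k<1$, the $n$th spectral gap of the operator \eqref{op} is open for $1\le n\le m$ and closed for $n>m$.
\end{Theorem}

We first recall the oscillation theorem, which holds for every continuous real potential $q$ of period $2K$; see \cite[Chapter~8, Theorem~3.1]{CL} and \cite{East}. The periodic and antiperiodic eigenvalues of
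\begin{gather}\label{eq}
-\psi''+q\psi=\lambda\psi
\end{gather}
form a real sequence $\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\lambda_2^+<\cdots$, and the spectrum in $L^2(\mathbb R)$ is $[\lambda_0,\infty)$ with the gaps $(\lambda_n^-,\lambda_n^+)$ removed. Fix $n\ge1$, put $\lambda=\lambda_n^-$, and let $V$ be the space of complex solutions of \eqref{eq} such that
\begin{gather}\label{per}
\psi(x+2K)=(-1)^n\psi(x).
\end{gather}
Then
\begin{enumerate}
\item[(a)] $\dim V=1$ if the $n$th gap is open, and $\dim V=2$ if it is closed;
\item[(b)] every non-zero real element of $V$ has exactly $n$ zeros in each interval $[a,a+2K)$.
\end{enumerate}
Since $q$ and $\lambda$ are real, $V$ contains the real and imaginary parts of its elements.

We need two lemmas. The first is well known, and the second is a version of (b) for complex solutions.

\begin{Lemma}\label{local}
Every solution of \eqref{eq} extends to a meromorphic function on $\mathbb C$, whose poles are congruent to $p$ and have order at most $m$. Some solution has a zero of order $m+1$ at $p$.
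\end{Lemma}

\begin{proof}
By \eqref{pole}, we have $q(p+t)-\lambda=m(m+1)t^{-2}+\sum_{j\ge0}b_jt^{2j}$. For $\rho=-m$ or $\rho=m+1$, the series $t^\rho\sum_{j\ge0}c_jt^{2j}$ with $c_0=1$ solves \eqref{eq} provided that
\begin{gather*}
2j(2j+2\rho-1)\,c_j=b_0c_{j-1}+\dots+b_{j-1}c_0,\qquad j\ge1.
\end{gather*}
The integer $2j+2\rho-1$ is odd, hence non-zero. So both series exist, and they converge because the singular point is regular. They give a basis of meromorphic solutions near $p$, and by periodicity near every pole of $q$. As $\mathbb C$ is simply connected, all solutions are single-valued.
\end{proof}

\begin{Lemma}\label{wind}
Let $f\in V$ and $a\in\mathbb R$, with $f(a)\ne0$. Go from $a$ to $a+2K$ along the real axis, passing any zeros of $f$ on small semicircles. Then $\arg f$ changes by at most $n\pi$ in absolute value.
\end{Lemma}

\begin{proof}
Write $f=u+iv$ with real $u,v\in V$. The Wronskian $W=uv'-u'v$ is constant.

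If $W\ne0$, then $f$ has no real zeros, and $\arg f$ is strictly monotone because $(\arg f)'=W/|f|^2$. By \eqref{per}, its total change is a multiple of $\pi$. On $[a,a+2K)$ it lies in $\pi\mathbb Z$ exactly at the $n$ zeros of $v$, so the change is $\pm n\pi$.

If $W=0$, then $f$ is a constant multiple of a real element of $V$. Its argument is constant between its $n$ simple zeros and changes by $\pm\pi$ on each semicircle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\psi\in V$, the relation \eqref{per} holds throughout $\mathbb C$ by analytic continuation. Since $2iK'$ is a period of $q$, it follows that
\begin{gather}\label{shift}
\psi\in V\quad\Longrightarrow\quad\psi(\,\cdot+2iK')\in V.
\end{gather}

\emph{Suppose that the $n$th gap is open.} By (a), $V$ is spanned by one real solution $\psi$, so \eqref{shift} gives $\psi(z+2iK')=c\,\psi(z)$ for a constant $c\neq0$. Thus $\psi'/\psi$ has the periods $2K$ and $2iK'$, and its residues in a period rectangle add up to zero. In other words, $\psi$ has as many zeros as poles modulo periods, counted with multiplicity. It has at least $n$ zeros by (b), and at most $m$ poles by Lemma~\ref{local}. Hence $n\le m$.

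\emph{Suppose that the $n$th gap is closed.} By (a), $V$ contains every solution, and in particular a solution $\psi$ with a zero of order $m+1$ at $p$. Consider the rectangle
\begin{gather*}
R=\{z\colon a\le\operatorname{Re}z\le a+2K,\ \ 0\le\operatorname{Im}z\le2K'\},
\end{gather*}
with $a\in(-K,0)$ chosen so that $\psi$ has no zeros on the vertical sides. The only pole of $q$ in $R$ is the interior point $p$, so $\psi$ is holomorphic on $R$. Go once round the boundary of $R$, passing any zeros on small semicircles inside $R$. The changes of $\arg\psi$ along the two vertical sides cancel, by~\eqref{per}. Each horizontal side contributes at most $n\pi$, by Lemma~\ref{wind} applied to $\psi$ and to $\psi(\,\cdot+2iK')$. By the argument principle, the contour encloses at most $n$ zeros of $\psi$, counted with multiplicity. Hence $m+1\le n$.

Every gap is either open or closed, so the theorem follows.
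\end{proof}

In particular, exactly $m$ gaps are open, which is the Ince--Erd\'elyi theorem, and all closed gaps lie in the unbounded band $[\lambda_m^+,\infty)$.

\begin{Example}
Let $m=2$. The edges $1+k^2$ and $1+4k^2$ of the first gap have the eigenfunctions $\cn z\dn z$ and $\sn z\dn z$. In each of them the double pole at $p$ is balanced by one real zero and one zero at $K+iK'$. The lower edge $4+k^2$ of the second gap has the eigenfunction $\sn z\cn z$, both of whose zeros are real. An open third gap would need three zeros, which a double pole cannot balance.
\end{Example}

\section{The gaps of the associated Lam\'e operator}\label{Sec:assoc}

Consider now the associated Lam\'e potential
\begin{gather}\label{assoc}
q(x)=m(m+1)k^2\sn^2(x,k)+l(l+1)k^2\sn^2(x+K,k),
\end{gather}
with integers $m\ge l\ge0$. We number its gaps with respect to the period $2K$, also when $m=l$. Here closed gaps can lie between open ones. The pattern was described by Khare and Sukhatme~\cite{KS} and is covered by \cite[Theorem~1.2]{CFL}. We recover it by adding a parity observation to the proof above.

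\begin{Theorem}
Let $n\ge1$. Put $s=m+l+1$ if $n\equiv m+l\pmod2$, and $s=m-l$ otherwise. Then the $n$th gap of the potential \eqref{assoc} is open if and only if $n<s$.
\end{Theorem}

\begin{proof}
Modulo periods, $q$ has no poles other than $p$ and $p+K$, and it is even about both points. The proof of Lemma~\ref{local} applies at each of them. So every non-zero solution is meromorphic, with order $\alpha\in\{-m,m+1\}$ at $p$ and order $\beta\in\{-l,l+1\}$ at $p+K$. Properties (a), (b), \eqref{shift} and Lemma~\ref{wind} hold as before.

If the gap is open, let $\psi$ be a real solution spanning $V$. If it is closed, let $\psi$ be the series solution at $p$ with exponent $m+1$. In both cases $\psi$ is even or odd about $p$; in the first case this is because the reflection $z\mapsto2p-z$ preserves $V$. Thus $\psi(2p-z)=(-1)^\alpha\psi(z)$, and \eqref{per} gives
\begin{gather*}
\psi\big(2(p+K)-z\big)=(-1)^{n+\alpha}\psi(z).
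\end{gather*}
Therefore $\alpha+\beta\equiv n\pmod 2$. Of the four possible pairs $(\alpha,\beta)$, this leaves one with $\alpha=-m$ and $\alpha+\beta=1-s$, and one with $\alpha=m+1$ and $\alpha+\beta=1+s$.

If the gap is open, the orders of $\psi$ modulo periods add up to zero. Hence $n+\alpha+\beta\le0$, and so $n\le s-1$. If the gap is closed, the argument principle in $R$, which contains both $p$ and $p+K$ in its interior, gives $n\ge\alpha+\beta=s+1$.
\end{proof}

\section{Concluding remarks}

The proof explains why the change from open to closed gaps takes place between $m$ and $m+1$. These two numbers are the orders of the pole and of the zero that a solution can have at the singular point. An open gap is bounded above by the first, and a closed gap is bounded below by the second.

Reality of the potential enters through the oscillation theorem and Lemma~\ref{wind}. Neither is available for the complex Lam\'e operators studied in the second part of \cite{HHV}, and we make no claim about them. It would be interesting to know whether winding numbers along a period can still decide on which spectral arc a closed gap lies.

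\end{document}
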